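\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Perturbations of Diffusion Processes with Degeneration on Laminations: Exit Times, Metastability, and Correlation Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider small non-degenerate perturbations of diffusion processes whose diffusion matrix has corank at most one. No geometry is prescribed for the set where the matrix degenerates, so a minimal invariant set may be a Cantor family of non-compact surfaces. We prove that the perturbed process leaves every attracting minimal set in time $\eps^{-\gamma+o(1)}$, where $\eps$ is the size of the perturbation and $\gamma$ depends only on the unperturbed process. When all the minimal sets are attracting, this gives a finite hierarchy of time scales for the parabolic equation and the asymptotics of the invariant measure. For Brownian motion along a codimension-one foliation, the exponent of an exceptional minimal set is the transversal correlation dimension of its harmonic measure.
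\end{abstract}

\section{Introduction and the main results}

This paper concerns the long-time behavior of solutions to parabolic equations with the operator $L+\eps^2\tilde L$, where $L$ is degenerate and $\tilde L$ is elliptic. Freidlin and Koralov \cite{FK1} treated the case when $L$ is elliptic outside finitely many closed invariant hypersurfaces. They showed that the corresponding process escapes from an attracting hypersurface in time of order $\eps^{-\gamma}$, with $\gamma$ found from a spectral problem on the hypersurface, and they derived a hierarchy of metastable states. Closed surfaces of lower dimension were studied in \cite{FK2}, and repelling surfaces in \cite{KL}. These results belong to the program of \cite{Fr}, which seeks to describe the effect of a small perturbation in terms of the invariant measures of the unperturbed system.

In these works the invariant surfaces are closed and $L$ is elliptic away from them. We keep the condition of \cite{FK1} that at most one direction is degenerate, and we remove both of these assumptions. The main new case is that of an invariant surface which winds around forever and accumulates on itself. The spectral problem is then posed on no compact manifold, and even the existence of an exponent is in question.

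Let $M$ be a compact connected $d$-dimensional Riemannian manifold without boundary, $d\ge2$. All vector fields are $C^\infty$. Consider the process
\[
dX^{x,\eps}_t=(v_0+\eps^2\tilde v_0)(X^{x,\eps}_t)\,dt+\sum_{i} v_i(X^{x,\eps}_t)\circ dW^i_t+\eps\sum_{i}\tilde v_i(X^{x,\eps}_t)\circ d\tilde W^i_t,\qquad X^{x,\eps}_0=x,
\]
where the sums are finite, over $i\ge1$, and the Wiener processes are independent. Its generator is $L^\eps=L+\eps^2\tilde L$, with $L=v_0+\frac12\sum_i v_i^2$ and $\tilde L=\tilde v_0+\frac12\sum_i\tilde v_i^2$. We write $X^x_t=X^{x,0}_t$, and $\tau^{x,\eps}(A)$ for the time at which $X^{x,\eps}_t$ first hits a closed set $A$. Let $T(x)$ be the span of the vectors $v_i(x)$, $i\ge1$. Our standing assumptions are:

(a) $\dim T(x)\ge d-1$ for $x\in M$;

(b) $v_0=\sum_{i\ge1} f_iv_i$ for some smooth functions $f_i$;

(c) the vectors $\tilde v_i(x)$, $i\ge1$, span the tangent space at each $x\in M$.

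The \emph{orbit} of $x$ consists of the points that can be reached from $x$ along the flows of the fields $\pm v_i$. A set is \emph{invariant} if it is a union of orbits. It is \emph{minimal} if it is nonempty, closed and invariant, and has no proper subset with these properties. A minimal set $K\neq M$ is either a closed hypersurface or is locally the product of a $(d-1)$-dimensional disc and a Cantor set (see Section~\ref{struct}). In the second case $K$ is called \emph{exceptional}.

For $x\in K$, the derivative of the unperturbed stochastic flow acts on the line $T_xM/T(x)$. Denote the norm of this action by $e^{a_t}$. We call $K$ \emph{attracting} if $\EE_\pi a_1<0$ for every invariant probability measure $\pi$ of $X_t$ on $K$. The subscript $\pi$ indicates the initial distribution. For a closed hypersurface this is the definition of \cite{FK1}. Our first result makes no assumption on the other minimal sets.

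\begin{theorem}\label{T1}
Let $K\ne M$ be an attracting minimal set. Then $X_t$ has a unique invariant probability measure $\pi$ on $K$, and the limit
\begin{equation}\label{gam}
\gamma=-\lim_{\ell\to\infty}\frac1\ell\ln \PP_\pi\Big(\sup_{t\ge0}a_t\ge\ell\Big)
\end{equation}
exists and belongs to $(0,\infty)$. For each sufficiently small open neighborhood $V$ of $K$, uniformly in $x\in K$,
\[
\lim_{\eps\downarrow0}\frac{\ln\EE\,\tau^{x,\eps}(M\setminus V)}{|\ln\eps|}=\gamma,\qquad
\lim_{\eps\downarrow0}\frac{\ln\tau^{x,\eps}(M\setminus V)}{|\ln\eps|}=\gamma\quad\text{in probability}.
\]
\end{theorem}

In particular, the exponent does not depend on $\tilde L$. We turn to the Cauchy problem
\begin{equation}\label{cauchy}
\frac{\partial u^\eps(t,x)}{\partial t}=L^\eps u^\eps(t,x),\qquad u^\eps(0,x)=f(x),\qquad f\in C(M).
\end{equation}

\begin{theorem}\label{T2}
Suppose that $M$ is not minimal and that every minimal set is attracting. Then there are finitely many minimal sets $K_1,\dots,K_m$. Let $\pi_k$ and $\gamma_k$ be their measures and exponents, labeled so that $\gamma_1\ge\dots\ge\gamma_m$. Let $p^x_k=\PP(\dist(X^x_t,K_k)\to0)$. Then $\sum_kp^x_k=1$, and the following holds for each $x\in M$ and $\delta>0$, as $\eps\downarrow0$.

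(a) If $1\ll t(\eps)\le\eps^{-\gamma_m+\delta}$, then $u^\eps(t(\eps),x)\to\sum_{k=1}^m p^x_k\int f\,d\pi_k$.

(b) For $1\le l<m$ there is a probability vector $(p^{x,l}_k(\eps))_{k\le l}$, independent of $f$, $\delta$ and $t(\eps)$, such that
\[
u^\eps(t(\eps),x)-\sum_{k=1}^l p^{x,l}_k(\eps)\int f\,d\pi_k\to0\qquad\text{if}\quad\eps^{-\gamma_{l+1}-\delta}\le t(\eps)\le\eps^{-\gamma_l+\delta}.
\]

(c) If $m\ge2$, $\gamma_1>\gamma_2$ and $t(\eps)\ge\eps^{-\gamma_2-\delta}$, then $u^\eps(t(\eps),x)\to\int f\,d\pi_1$.

(d) The invariant probability measure $\mu^\eps$ of $X^{x,\eps}_t$ satisfies $\mu^\eps(V_k)=\eps^{\gamma_1-\gamma_k+o(1)}$ for each sufficiently small neighborhood $V_k$ of $K_k$.
\end{theorem}

The basic example in which $L$ is nowhere elliptic is Brownian motion along the leaves of a foliation. Its invariant measures are the harmonic measures of Garnett \cite{Ga}. In this case an exceptional minimal set is automatically attracting, and its exponent has a geometric meaning.

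\begin{theorem}\label{T3}
Let $2L$ be the Laplacian along the leaves of a smooth codimension-one foliation of $M$. Then every exceptional minimal set $K$ is attracting, the correlation dimension
\[
D(\pi)=\lim_{r\downarrow0}\frac{\ln\,(\pi\times\pi)\{(x,x'):\dist(x,x')\le r\}}{\ln r}
\]
of its harmonic measure exists, and
\[
\gamma=D(\pi)-(d-1).
\]
Consequently, $\gamma$ is at most the Hausdorff dimension of the transversal Cantor set, and so $\gamma\le1$.
\end{theorem}

Thus Theorem~\ref{T2} applies to every non-minimal smooth codimension-one foliation without compact leaves. If one of the measures $\pi_k$ has larger correlation dimension than the others, it is the limit of $\mu^\eps$, whatever the perturbation.

Theorem~\ref{T3} has a simple explanation. A typical trajectory contracts the transversal direction. The perturbation moves the process off $K$, into a gap inside some transversal interval $I$ of length about $\eps$. To escape, the process must enlarge this gap, essentially by retracing its path. Arriving in $I$ and retracing the path each have probability close to the transversal measure of $I$. The rate of escape is therefore the sum of the squares of these measures.

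Let us place these results among the earlier ones. The unperturbed process in Theorem~\ref{T3} was studied by Deroin and Kleptsyn \cite{DK}. They proved that the minimal sets are finite in number, uniquely ergodic and attracting when there is no transversely invariant measure. Our statements about the unperturbed process are versions of theirs. Formula (\ref{gam}) defines a tail exponent of the type introduced by Kesten \cite{Ke}; see \cite{BS} for stochastic flows. In those settings the exponent is the zero of a principal eigenvalue. For a closed hypersurface this is still so, and $\gamma$ is the number found in \cite{FK1}. The new assertions are the existence of $\gamma$ for exceptional sets, the results on the perturbed process without ellipticity off the minimal sets, and the dimension formula.

Our asymptotics are logarithmic, like those of the Freidlin--Wentzell theory \cite{FW}, and so are less precise than those of \cite{FK1} where both apply. We do not prove that the coefficients $p^{x,l}_k(\eps)$ converge when $1<l<m$. Minimal sets that are not attracting, and corank greater than one, are not considered.

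The proofs are organized as follows. In Section~\ref{struct} we construct a companion process on $K$ that follows $X^{x,\eps}_t$, using a feedback drift and Girsanov's theorem as in the asymptotic coupling method \cite{HMS}. It shows that an escape requires a large increase of $a_t$ after a long period of typical motion. Section~\ref{expo} contains the main step. From the paths on which such an increase occurs we extract a finite family of contractions that the process can apply and then undo. The undoing is at first only approximate. We show that it is exact, because the maps involved must permute the gaps of the Cantor set. The family can then be iterated down to the scale $\eps$, which gives a matching bound on the rate of escape and the existence of the limit (\ref{gam}).

Approximation by uniformly hyperbolic subsystems goes back to Katok \cite{Ka} and was developed for random walks on the circle in \cite{HJX}. We also use the distortion estimates of Sacksteder \cite{Sa}, a form of the Pliss lemma \cite{Pl}, and a pigeonhole argument combined with a fixed contraction that is close in spirit to \cite{De}. Transition times are estimated in Section~\ref{trans}, Theorem~\ref{T2} is proved in Section~\ref{meta}, and Theorem~\ref{T3} in Section~\ref{fol}.

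\section{The structure of a minimal set and the behavior of the processes near it}\label{struct}

The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $\eps$ or $\ell$. Whenever both $\eps>0$ and $\ell$ appear, $\ell=|\ln\eps|$.

By (b) and the support theorem \cite{SV}, the support of $X^x_1$ is the closure of the orbit of $x$. By continuity in $(x,\eps)$, if the orbit of every point of a compact set $Q$ meets an open set $V$, then
\begin{equation}\label{supp}
\PP(X^{x,\eps}_1\in V)\ge c\qquad\text{for } x\in Q\text{ and all small }\eps\ge0.
\end{equation}
In this section and the next one, $K\ne M$ is a fixed attracting minimal set.

\subsection{Coordinates near a minimal set}

The boundary of $K$ is nonempty, closed and invariant, so $K$ has no interior. Given $x\in K$, take $d-1$ of the fields $v_i$ that are independent at $x$, and move a short transversal curve successively along their flows. This gives coordinates $(y,z)$, $y\in\mathbb R^{d-1}$, $|y|<2$, in which each disc $\{z=\mathrm{const}\}$ lies in an orbit. Thus $K=\{z\in\Sigma\}$ for a closed set $\Sigma$ without interior. All the fields $v_i$ are tangent to the discs with $z\in\Sigma$, since otherwise $K$ would have interior points. By (a), $L$ is elliptic on these discs.

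The points near which $K$ consists of one disc form a relatively open invariant subset of $K$. Hence either $K$ is a closed connected hypersurface, or $\Sigma$ has no isolated points in any chart.

\begin{lemma}\label{scal}
For each $H>0$ there is $c>0$ with the following property. If $z_0\in\Sigma$, $\eps$ is small, and $x$ lies in the set $\{|y|\le\frac12,\ |z-z_0|\le H\eps\}$, then the density of $X^{x,\eps}_t$, $1\le t\le2$, is at least $c/\eps$ on this set. If $K$ is a closed hypersurface, the same holds for the set $\{\dist(\cdot,K)\le H\eps\}$.
\end{lemma}
\proof In the variables $(y,(z-z_0)/\eps)$ the operator $L^\eps$ is uniformly elliptic on bounded sets, and its coefficients are bounded with all derivatives. The standard lower bound on the transition density of the killed process applies. \qed

\medskip
By It\^o's formula, $da_t=\beta(X_t)\,dt+\sigma(X_t)\cdot dW_t$, where $\beta$ and $\sigma$ are restrictions to $K$ of smooth functions. Let $P_t$ be the semigroup of $X_t$. Since $K$ is attracting, the Krylov--Bogolyubov argument shows that $\frac1T\int_0^TP_t\beta\,dt$ is negative on $K$ for large $T$. This function equals $\beta+L\psi$, where $\psi=\int_0^T(1-t/T)P_t\beta\,dt$. Multiplying the norm on $T_xM/T(x)$ by $e^{\psi(x)}$ replaces $\beta$ by $\beta+L\psi$ and changes $a_t$ by a bounded quantity. We therefore assume that
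\begin{equation}\label{neg}
\beta\le-3c_0<0\ \text{ on }K,\qquad\text{and fix }\alpha\in(0,\tfrac12)\text{ with }4\alpha\max_K|\sigma|^2\le c_0.
\end{equation}
Then $e^{\alpha(a_t+c_0t)}$ is a supermartingale. We will use the following inequality.

\begin{lemma}\label{rise}
Let $dZ_t=\mu_t\,dt+\varsigma_t\cdot dB_t$, where $B_t$ is a Wiener process, $\mu_t$ and $\varsigma_t$ are bounded, and $\mu_t+q|\varsigma_t|^2\le\nu$ for constants $q>0$ and $\nu$. Then
\[
\PP\big(Z_t-Z_{t'}\ge\nu(t-t')+h\ \text{ for some } t'\le T,\ t\ge t'\big)\le C(T+1)e^{-qh},
\]
where $C$ depends only on $q$, $\nu$ and the bound on the coefficients.
\end{lemma}
\proof Put $\tilde Z_t=Z_t-\nu t$, so that $e^{q\tilde Z_t}$ is a supermartingale. Let $O_k$ be the oscillation of $\tilde Z$ on $[k-1,k]$. For $t'\in[k-1,k]$ we have $\tilde Z_t-\tilde Z_{t'}\le O_k+\sup_{r\ge k}(\tilde Z_r-\tilde Z_k)$. Given the past up to time $k$, the right side is at least $h$ with probability at most $e^{q(O_k-h)}$. It remains to use $\EE e^{qO_k}\le C$ and to sum over $k$. \qed

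\subsection{A companion process on the minimal set}

Embed $M$ isometrically in a Euclidean space. Given $X_t=X^{x,\eps}_t$, $\kappa>0$, and $Y_0\in K$ close to $x$, define
\[
dY_t=v_0(Y_t)\,dt+\sum_iv_i(Y_t)\circ d\hat W^i_t,\qquad d\hat W^i_t=dW^i_t+U^i_t\,dt,\qquad U^i_t=\kappa\langle v_i(Y_t),X_t-Y_t\rangle .
\]
This process stays in $K$. When working with the pair $(X_t,Y_t)$, we put $da_t=\beta(Y_t)\,dt+\sigma(Y_t)\cdot d\hat W_t$ and $B_t=(W_t,\tilde W_t)$.

\begin{lemma}\label{comp}
For each $q\ge1$ there are $\kappa,r_0>0$ and a function $\rho(x,y)$, defined for $y\in K$ and $x$ near $y$ and comparable with $\dist(x,y)$, such that the following holds for $\eps\ge0$. While $\rho_t=\rho(X_t,Y_t)$ is positive and lies in $[\eps/r_0,r_0]$,
\[
d\ln\rho_t=da_t+\mu_t\,dt+\varsigma_t\cdot dB_t,\qquad \mu_t+q|\varsigma_t|^2\le1/q,
\]
where $\mu_t$ and $\varsigma_t$ are bounded uniformly in $\eps$.
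\end{lemma}
\proof We use the original norm on $T_xM/T(x)$. For the modified norm, multiply $\rho$ by $e^{\psi(y)}$.

Let $\xi=X_t-Y_t$, and let $\eta$ be its orthogonal projection on $T(Y_t)$. Let $\zeta$ be its component along the unit vector that is tangent to $M$ and orthogonal to $T(Y_t)$. The sign of $\zeta$ plays no role. For small $|\xi|$, the quantity $\zeta^2+|\eta|^2$ is comparable with $|\xi|^2$. Put $\rho^2=\zeta^2+\theta^2|\eta|^2$ and $w=\theta^2|\eta|^2/\rho^2\in[0,1]$, where $\theta\in(0,1)$.

For $\eps=\kappa=0$, the It\^o coefficients of $\zeta$ and $\eta$ are smooth functions of $(X_t,Y_t)$ that vanish on the diagonal. Their linear parts are those of the derivative flow, under which $|\zeta|$ is multiplied by $e^{a_t}$. The feedback adds $-\kappa\sum_iv_i\langle v_i,\eta\rangle+O(\kappa|\xi|^2)$ to the drift of $\eta$, and $O(\kappa|\xi|^2)$ to the drift of $\zeta$. Therefore, up to errors $O((1+\kappa)|\xi|^3+\eps|\xi|+\eps^2)$ in the coefficients,
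\begin{align*}
d\zeta^2&=2\zeta^2\big((\beta+|\sigma|^2)\,dt+\sigma\cdot dW\big),\\
d|\eta|^2&=-2\kappa\sum_i\langle v_i,\eta\rangle^2dt+O(|\xi|^2)\,dt+O(|\xi|^2)\cdot dW .
\end{align*}
The implied constants do not depend on $\kappa$ or $\theta$. We have $\sum_i\langle v_i,\eta\rangle^2\ge c|\eta|^2$ and $\theta^2|\xi|^2/\rho^2\le C(w+\theta^2)$. In the stated range, the errors divided by $\rho^2$, as well as $|U_t|$, are at most $C_{\theta,\kappa}r_0$. It\^o's formula for $\ln\rho$ now gives
\[
|\varsigma_t|\le C(w+\theta^2)+C_{\theta,\kappa}r_0,\qquad\mu_t\le-c\kappa w+C(w+\theta^2)+C_{\theta,\kappa}r_0 .
\]
Hence $\mu_t+q|\varsigma_t|^2\le(Cq-c\kappa)w+Cq\theta^2+qC_{\theta,\kappa}r_0$. Choose $\kappa$ large, then $\theta$ small, and then $r_0$ small. \qed

\medskip
We always take $q\ge2/c_0$, and $r_0$ so small that $|\sigma\cdot U_t|\le c_0$. The feedback is switched off when $\rho_t$ reaches $r_0$. By (\ref{neg}), in the range of Lemma~\ref{comp} the drift $\mu^*$ and the diffusion coefficient $\varsigma^*$ of $\ln\rho_t$ satisfy
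\begin{equation}\label{contr}
\mu^*+\alpha|\varsigma^*|^2\le-c_0 .
\end{equation}
Note that $\alpha$ and $c_0$ do not depend on $q$.

\begin{lemma}\label{attr}
There is $H_0>0$ such that the following holds with $\mathcal N=\{x:\dist(x,K)\le H_0\eps\}$ and each small $\varkappa>0$.

(a) With probability at least $1-C(\dist(x,K)/\varkappa)^\alpha$, the process $X^x_t$ converges to $K$ without leaving its $\varkappa$-neighborhood.

(b) With probability at least $1-C(\dist(x,K)/\varkappa)^\alpha-\eps^\alpha$, the process $X^{x,\eps}_t$ reaches $\mathcal N$ by time $C\ell$ without leaving this neighborhood.

(c) There is a unique invariant probability measure $\pi$ on $K$. Its support is $K$, and $P_tf\to\int f\,d\pi$ uniformly on $K$ for $f\in C(M)$.
\end{lemma}
\proof Fix $q$, and let $Y_0$ be a point of $K$ nearest to $x$. By (\ref{contr}), $e^{\alpha c_0t}\rho_t^\alpha$ is a supermartingale until $\rho_t$ leaves $[\eps/r_0,r_0]$. So $\rho_t$ reaches a level $r\le r_0$ before $\eps/r_0$ with probability at most $(\rho_0/r)^\alpha$. For $\eps>0$, it stays in the interval until time $2\ell/c_0$ with probability at most $\eps^\alpha$. This gives (a) and (b).

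Now let $\eps=0$, and let $x$ and $Y_0$ be two nearby points of $K$. The same supermartingale gives $\EE\int_0^\infty|U_t|^2dt\le C\rho_0^\alpha$. By Girsanov's theorem and Pinsker's inequality, the law of $Y$ is within $C\rho_0^{\alpha/2}$, in total variation, of the law of the unperturbed process started at $Y_0$. Also, $\sup_t\rho_t\to0$ in probability as $\rho_0\to0$. Thus the functions $P_tf$, $t\ge0$, are equicontinuous on $K$.

Let $\bar f$ be the limit of the non-increasing function $\max_KP_tf$. Any limit point $\varphi$ of $P_tf$ satisfies $\max_K\varphi=\max_KP_1\varphi=\bar f$. Since $X^x_1$ has support $K$, this forces $\varphi\equiv\bar f$. Part (c) follows. \qed

\section{The exponent of a minimal set}\label{expo}

The probability of a large increase of $a_t$ after a long delay is measured by
\[
\Theta(\ell,A)=\sup_{x\in K}\PP_x\big(a_t-a_{t'}\ge\ell\ \text{ for some }t'\in[A\ell,A\ell+1],\ t\ge t'\big),
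\]
computed for the unperturbed process. By the Markov property, $\Theta$ is non-increasing in $A$. This section is devoted to the following lemma.

\begin{lemma}\label{key}
There is $\gamma\in(0,\infty)$ with the following properties.

(a) For each $s<\gamma$ there is $A$ such that $\Theta(\ell,A)\le e^{-s\ell}$ for all large $\ell$.

(b) Formula (\ref{gam}) holds.

(c) Let $s>\gamma$, and let $O$ be an open invariant set whose closure contains $K$. There are $A$ and a compact set $Q\subset O$ such that $\PP(\tau^{x,\eps}(Q)\le A\ell)\ge\eps^s$ for all small $\eps$ and $x\in\mathcal N$.
\end{lemma}

Since $s>\gamma$ is arbitrary, in (c) it is enough to obtain the bound $c\eps^s$.

\subsection{The case of a closed hypersurface}

Let $\mathcal L_s$ be the generator of the semigroup $\varphi\mapsto\EE_x[\varphi(X_t)e^{sa_t}]$ on $K$. It is elliptic, and it is the operator of the spectral problem in \cite{FK1}. Its principal eigenvalue $\lambda(s)=\lim_{t\to\infty} t^{-1}\ln\EE e^{sa_t}$ is convex, with $\lambda(0)=0$ and $\lambda(\alpha)<0$.

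Since $a_t\to-\infty$, there are control paths of the fields $v_i$ along which $a$ decreases by an arbitrarily large amount. By assumption (b) they can be reversed. Any two points of $K$ are joined by a control path along which $a$ changes by a bounded amount. The support theorem and compactness then give $\PP_x(a_1>1)\ge c$ on $K$, so that $\lambda(s)\ge s+\ln c$ for $s>0$. Thus $\lambda$ has a unique positive zero $\gamma$.

If $\varphi$ is the corresponding positive eigenfunction, then $\varphi(X_t)e^{\gamma a_t}$ is a martingale that tends to zero. Hence $\PP_x(\sup_ta_t\ge\ell)$ is comparable with $e^{-\gamma\ell}$. This gives (b), and it gives (a) as in the proof of Lemma~\ref{rise}.

To prove (c), identify a neighborhood of $K$ with a neighborhood of the zero section in the line bundle $TM/T$. We obtain coordinates $(y,z)$, with $y\in K$ and $z$ defined up to sign. For the adjoint of $L^\eps$ with respect to $dy\,dz$, Taylor expansion gives
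\[
(L^\eps)^*\big(\varphi(y)|z|^{-1-s}\big)=|z|^{-1-s}\big(\mathcal L_s^*\varphi(y)+O(|z|+\eps^2z^{-2})\big).
\]
Let $u_1=\varphi_1|z|^{-1-s}$ and $u_0=\varphi_0|z|^{-1-\gamma/2}$, where $\varphi_1$ and $\varphi_0$ are positive principal eigenfunctions of $\mathcal L^*_s$ and $\mathcal L^*_{\gamma/2}$. Put $\lambda_0=\lambda(s)/2>0$. For large $H$ and small $r$, in the region $H\eps\le|z|\le r$ we have
\[
((L^\eps)^*-\lambda_0)u_1>0>((L^\eps)^*-\lambda_0)u_0 .
\]
Choose $C$ so that $u=u_1-Cu_0\le0$ for $|z|=r$. Then $u>0$ for small $|z|>0$, so there is a closed ball $Q\subset O\cap\{0<|z|<r\}$ on which $u>0$.

Let $G$ be the density of the measure $\int_0^\infty e^{-\lambda_0t}\PP(X^{x,\eps}_t\in\cdot)\,dt$. Take $H$ so large that $\mathcal N$ is disjoint from the region. Then $((L^\eps)^*-\lambda_0)G=0$ in the region, and $G\ge c/\eps$ for $|z|=H\eps$ by Lemma~\ref{scal}. The maximum principle holds because $u_0$ is a positive supersolution, and it gives $G\ge c\eps^su$. Therefore
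\[
c\eps^s\le\lambda_0\int_QG\le\EE e^{-\lambda_0\tau^{x,\eps}(Q)}\le\PP(\tau^{x,\eps}(Q)\le A\ell)+\eps^{\lambda_0A}.
\]
Taking $A$ large proves (c).

\subsection{The case of an exceptional set: holonomy maps and itineraries}\label{words}

For the rest of this section $K$ is exceptional. Choose finitely many charts whose parts $\{|y|<\frac12\}$ cover $K$. We may assume that their $z$-intervals have disjoint closures in $\mathbb R$ and meet the transversal sets in compact sets. From now on $\Sigma\subset\mathbb R$ is the union of these sets. It is a Cantor set, and the bounded components of its complement are called \emph{gaps}. A \emph{state} is a pair $(y,z)$ with $|y|\le\frac12$. It represents a point of $M$ together with a choice of chart.

Suppose that $(y_0,z_0)$ and $(y_1,z_1)$, with $|y_0|,|y_1|\le1$, represent the same point of $K$. Let $G(y,z)$ be the second component of the change of coordinates, and let $g=G(y_0,\cdot)$, restricted to a small interval around $z_0$. We call $g$ a \emph{transition}. For $z\in\Sigma$ we have $G(y,z)=g(z)$. As $\Sigma$ has no isolated points,
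\begin{equation}\label{flat}
G(y,z)=g(z)+O(\dist(z,\Sigma)^2).
\end{equation}
For the same reason, the $z$-components of the fields $v_i$ vanish to infinite order for $z\in\Sigma$.

Compositions of transitions and their inverses, defined on intervals, are called \emph{holonomy maps}. They preserve $\Sigma$ and its complement, and so they send gaps to gaps. By minimality, the images of any point of $\Sigma$ are dense in $\Sigma$. If $O$ is invariant, holonomy maps also preserve $\hat O=\{z:(0,z)\in O\}$, because each disc lies in an orbit.

Cover $\Sigma$ by finitely many short open intervals with disjoint closures. Partition the sphere $|y|=1$ into finitely many small sets of positive measure with boundaries of measure zero. The products $e=S_e\times I_e$ of these sets and intervals are called \emph{letters}. If they are small enough, a single change of coordinates takes the closure of $e$ into $\{|y|<\frac12\}$. Let $g_e$ be the corresponding transition.

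Starting from a state, run the process until $|y|=1$, record the letter that contains the exit point, and change coordinates. This is one \emph{step}. Repeating it produces the \emph{itinerary} of the process. A word $w=e_1\dots e_n$ is \emph{admissible} at $z_0\in\Sigma$ if the points $z_k=g_{e_k}(z_{k-1})$ satisfy $z_{k-1}\in I_{e_k}$. We put
\[
g_w=g_{e_n}\circ\dots\circ g_{e_1},\qquad b_k=\ln|g'_{e_1\dots e_k}(z_0)| .
\]
Let $P_{y,z}(w)$ be the probability that the itinerary of the unperturbed process starting from $(y,z)$, $z\in\Sigma$, begins with $w$. Let $P_z(w)=P_{0,z}(w)$.

The Poisson kernel of $L$ in the unit disc at height $z$ is positive and Lipschitz in $(y,z)$, for $|y|\le\frac12$ and $z\in\Sigma$. Writing $P_{y,z}(w)$ as an integral of a product of such kernels over $S_{e_1}\times\dots\times S_{e_n}$, we get
\begin{equation}\label{harn}
P_{y,z_0}(w)\le C\exp\Big(C\sum_{k<n}|z_k-z'_k|\Big)P_{y',z'_0}(w),\qquad P_z(uw)\le CP_z(u)P_{g_u(z)}(w),
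\end{equation}
where, in the first inequality, $w$ is admissible at both $z_0$ and $z_0'$.

Within a chart, the derivative flow along $K$ preserves the $z$-component of a tangent vector. Hence $|a_t-b_k|\le C$ during step $k+1$. Let $\tau_k$ be the time at which step $k$ ends. The conditional duration of a step has a uniformly bounded exponential moment, and it exceeds a fixed constant with probability at least $\frac12$. In particular, $\EE e^{-\alpha c_0\tau_k}\le e^{-ck}$. Since $\EE e^{\alpha(a_{\tau_k}+c_0\tau_k)}\le1$, the Cauchy--Schwarz inequality gives $\EE e^{\alpha b_k/2}\le Ce^{-ck}$. Thus there is $c_1>0$ such that, for every initial state in $K$,
\begin{equation}\label{tail}
\PP(b_k\ge-c_1k\ \text{ for some }k\ge n)\le Ce^{-c_1n}.
\end{equation}

\begin{lemma}\label{distor}
There is $c_2\in(0,1)$ with the following property. Let $w=e_1\dots e_n$ be admissible at $z_0$, and let $\sum_{k=0}^ne^{b_k}\le S$. Put $J=\{z:|z-z_0|\le c_2/S\}$. Then $g_{e_1\dots e_k}(J)$ lies in the same interval of the cover as $z_k$, and $|g'_{e_1\dots e_k}|\in[\frac12e^{b_k},2e^{b_k}]$ on $J$. For $z_0'\in J\cap\Sigma$, the sum in (\ref{harn}) is at most $2$. Moreover, $|g_w^{(j)}|\le C(j,S)$ on $J$ for each $j\ge1$.
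\end{lemma}
\proof If the bounds on the derivatives hold up to $k$, the images of $J$ up to $k$ have total length at most $4c_2$. For small $c_2$ each image lies in the required interval, and the logarithm of the next derivative varies by at most $Cc_2\le\ln2$ on $J$. The first claims follow by induction. For the last one, differentiate
\[
g''_{e_1\dots e_k}=g'_{e_1\dots e_k}\sum_{i<k}\big((\ln|g'_{e_{i+1}}|)'\circ g_{e_1\dots e_i}\big)\,g'_{e_1\dots e_i}
\]
repeatedly. Induction on $j$ gives $|g^{(j)}_{e_1\dots e_k}|\le C(j,S)e^{b_k}$. \qed

\medskip
By (\ref{tail}) and Lemma~\ref{distor}, some interval $J$ centered at a point of $\Sigma$ is contracted arbitrarily strongly by suitable maps $g_w$. Finitely many intervals cover $\Sigma$ and are sent by holonomy maps into the middle half of $J$. Composing, we obtain a holonomy map that contracts $J$ into its interior. Its fixed point is in $\Sigma$. By conjugation, \emph{the fixed points of holonomy contractions are dense in $\Sigma$}.

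Next we pass to the perturbed process. Let $Z\subset\Sigma$ be compact, and let $g$ be smooth near $Z$. We say that the process \emph{performs $g$ near $Z$ with probability $p$} if there are $T,H,\eta>0$ with the following property. Let $0\le\eps\le\eta$, and let the initial state $(y,z)$ satisfy $\Delta=\dist(z,Z)\le\eta$. Then there are a stopping time bounded by $T$ and an event of probability at least $p$, determined by that time, on which the process arrives at a state $(y',z')$ with
\begin{equation}\label{perf}
|z'-g(z)|\le H(\eps+\Delta^2).
\end{equation}
If $\eps=0$ and $z\in\Sigma$, we also require that the composition of the transitions made along the way have derivative within $H\Delta$ of $g'(z)$.

Only the values of $g$ and $g'$ on $Z$ matter in this definition. Performing $g$ near $Z$ and then $\tilde g$ near $g(Z)$ amounts to performing $\tilde g\circ g$, with the product of the probabilities.

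\begin{lemma}\label{moves}
(a) If $w$ is admissible at all points of $Z$, the process performs $g_w$ near $Z$ with probability $\frac12\min_{|y|\le1/2,\,z\in Z}P_{y,z}(w)$, on an event on which its itinerary is $w$.

(b) Every holonomy map defined near $Z$ is performed near $Z$ with positive probability.
\end{lemma}
\proof Within a chart, the It\^o coefficients of the $z$-component are $O(\eps+\dist(z,\Sigma)^2)$. By Gronwall's inequality, its maximal displacement up to time $T$ has $L^2$ norm at most $C_T(\eps+\Delta^2)$. Together with (\ref{flat}), this shows that (\ref{perf}) holds after a fixed number of changes of coordinates, outside an event whose probability is as small as we wish when $H$ is large.

As $\eps,\Delta\to0$, the successive exit times and exit points converge to those of the unperturbed process on $K$. Since the boundaries of the sets $S_e$ have measure zero, (a) follows by taking $T$ and $H$ large. In (b) it suffices to treat a transition or its inverse. By ellipticity on the discs, with probability bounded below the process moves within its chart to the place where the transition is defined, and then moves within the new chart to $\{|y|<\frac12\}$. \qed

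\subsection{Horseshoes and the lower bounds}

Consider a compact interval $J$ whose interior meets $\Sigma$, and a finite family of holonomy maps $F_u:J\to\operatorname{int}J$ with $|F_u'|\le r<1$. Let $\Lambda=\bigcup_uF_u(\Lambda)\subset\Sigma$ be the attractor of the family. We call the family a \emph{horseshoe of cost $s$} if there are numbers $p_u,p'_u>0$ such that:

(i) the process performs $F_u$ near $\Lambda$ with probability $p_u$, on events that are disjoint for different $u$;

(ii) it performs $F_u^{-1}$ near $F_u(\Lambda)$ with probability $p_u'$;

(iii) $\sum_up_up_u'\ge r^s$.

A single holonomy contraction is a horseshoe of finite cost, by Lemma~\ref{moves}. We define $\gamma<\infty$ to be the infimum of the costs of horseshoes.

\begin{lemma}\label{lower}
Part (c) of Lemma~\ref{key} holds, and $\PP_\pi(\sup_ta_t\ge\ell)\ge e^{-\gamma\ell+o(\ell)}$.
\end{lemma}
\proof Fix a horseshoe of cost $s$. For a sequence $u_1,u_2,\dots$, put $F^k=F_{u_k}\circ\dots\circ F_{u_1}$ and $\lambda_k=\max_J|(F^k)'|$. Then $c\lambda_{k-1}\le\lambda_k\le r\lambda_{k-1}$, and $|(F^k)'|\ge c\lambda_k$ on $J$ by bounded distortion.

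Given a small $\lambda$, stop each sequence at the first $n$ for which $\lambda_n\le\lambda$. Thus $n\le1+\ln\lambda/\ln r$. The weights $p_up'_u/\sum_vp_vp'_v$ define a probability distribution on the stopped sequences. By (iii),
\begin{equation}\label{total}
\sum_{\text{stopped sequences}}\ \prod_{k=1}^np_{u_k}p'_{u_k}\ge r^s\lambda^s .
\end{equation}
By the \emph{descent} along a stopped sequence we mean performing $F_{u_1},\dots,F_{u_n}$ in this order. By the \emph{ascent} we mean performing $F_{u_n}^{-1},\dots,F_{u_1}^{-1}$. The descents along different stopped sequences are disjoint events.

Suppose that the current coordinate is $z=F^k(t)$, where $\dist(t,\Lambda)\le2\Delta$ and $\Delta$ is small. Then $\dist(z,F^k(\Lambda))\le2\lambda_k\Delta$. By (\ref{perf}), the next move down or up leads to $F^{k\pm1}(t')$ with
\[
|t'-t|\le C(\eps/\lambda_k+\lambda_k\Delta^2).
\]
Summing two geometric series, we see that $t$ changes by at most $C_1(\eps/\lambda+\Delta^2)$ during the whole descent or ascent. This is valid provided that initially $\dist(t,\Lambda)\le\Delta$ and that the bound is at most $\Delta$.

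Let $O$ be as in Lemma~\ref{key}(c). The open set $\hat O$ accumulates at each point of $\Sigma$, so it contains a closed subinterval of $J$. Apply to this subinterval the powers of one map $F_u$. For arbitrarily small $\Delta$ we obtain a closed interval $J_0\subset\hat O$ that lies within $\Delta$ of the fixed point of $F_u$ and has length at least $c\Delta$. Fix $\Delta$ small, and put $\lambda=H_1\eps$ with $H_1$ large, so that $C_1(\eps/\lambda+\Delta^2)<|J_0|/3$.

Starting from $x\in\mathcal N$, the process can now do the following.

1. In unit time it reaches a state with $\dist(z,\Lambda)\le\Delta$. By (\ref{supp}), this has probability at least $c$.

2. It descends along a stopped sequence and arrives in $F^n(J)$. This interval meets $\Sigma$ and has length at most $C\eps$.

3. In unit time it moves to a state whose $z$-coordinate is in the image under $F^n$ of the middle third of $J_0$. This image has length at least $c\eps$, so the probability is at least $c$ by Lemma~\ref{scal}.

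4. It ascends along the same sequence and arrives in $Q=\{|y|\le\frac12\}\times J_0\subset O$.

All this takes time at most $A\ell$. By (\ref{total}), the total probability is at least $c\eps^s$. This proves (c).

For the second claim take $\eps=0$ and $\lambda=e^{-\ell}$, and start with the distribution $\pi$. With positive probability the initial point is represented by a state with $\dist(z,\Lambda)\le\Delta$. Let the process descend and then ascend. The derivative of the holonomy along the ascent is comparable with $1/\lambda_n$. Hence, with probability at least $ce^{-s\ell}$, we have $a_t-a_{t'}\ge\ell-C$ for some $t'\le C\ell$ and $t\ge t'$.

For fixed $\delta>0$, the oscillation of $a$ on a unit time interval exceeds $\delta\ell$ with probability at most $e^{-c\ell^2}$. Splitting $[0,C\ell]$ into unit intervals and using stationarity, we get $\PP_\pi(\sup_ta_t\ge(1-2\delta)\ell)\ge ce^{-s\ell}/\ell$. Now let $\delta\downarrow0$ and $s\downarrow\gamma$. \qed

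\medskip
Since $\PP_\pi(\sup_ta_t\ge\ell)\le e^{-\alpha\ell}$, the lemma shows that $\gamma\ge\alpha>0$.

\subsection{Construction of horseshoes and the upper bound}

The next lemma turns approximate inverses into exact ones.

\begin{lemma}\label{rigid}
Let $\psi$ be an increasing holonomy map defined near a compact interval $J$, with $|\psi''|\le D$ on $J$. Let $z\in J$, and let $G_0,G_1,\dots$ be gaps in $J$ such that
\[
G_i\subset[z-s_i,z+s_i],\qquad s_i\downarrow0,\qquad|G_{i+1}|>2Ds_i^2 .
\]
If $|\psi(t)-t|<|G_0|$ on $\overline{G}_0$, then $\psi(t)-t$ vanishes to infinite order at $z$.
\end{lemma}
\proof If $|\psi(t)-t|<|G_i|$ on $\overline G_i$, then $\psi(G_i)$ is a gap that meets $G_i$. So it equals $G_i$, and $\psi$ fixes the endpoints $t_1,t_2$ of $G_i$. For $t\in\overline G_{i+1}$ it follows that
\[
|\psi(t)-t|\le\tfrac12D|t-t_1||t-t_2|\le2Ds_i^2<|G_{i+1}| .
\]
By induction, the zeros of $\psi(t)-t$ accumulate at $z$. \qed

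\begin{lemma}\label{build}
For each $s>0$ there is $A$ such that, if $\Theta(\ell,A)\ge e^{-s\ell}$ for arbitrarily large $\ell$, then $\gamma\le s$.
\end{lemma}
\proof Let $A_1=(s+2)/c_1$ and $n=\lceil A_1\ell\rceil$. Choose $A$ so that, outside an event of probability $e^{-(s+1)\ell}$, the number of steps completed by any time in $[A\ell,A\ell+1]$ lies between $n$ and $C\ell$. Fix $\delta\in(0,\frac1{100})$. Below, $\ell$ is large and satisfies $\Theta(\ell,A)\ge e^{-s\ell}$. Constants may depend on $\delta$.

\medskip
\emph{Step 1. Paths that contract and then expand by the same factor.} For some initial state and some deterministic $k\ge n$, the event $\sup_{j\ge k}b_j-b_k\ge\ell-C$ has probability at least $ce^{-s\ell}/\ell$. By the Markov property at step $k-n$, we can assume that $k=n$. Apply (\ref{tail}) at steps $0$ and $n$. It follows that, with probability at least $ce^{-s\ell}/\ell$,
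\begin{equation}\label{valley}
b_0-b_n\ge\ell,\qquad\max_{n\le j\le2n}(b_j-b_n)\ge\ell-C .
\end{equation}

Let $\omega=\delta/(2A_1)$. On the event (\ref{valley}), let $\mathcal B(t)$, $0\le t\le n$, be the linear interpolation of either $b_{n-t}-b_n$ or $b_{n+t}-b_n$. Call a level \emph{good} if it equals $\mathcal B(t)$ for some $t$ such that
\[
\mathcal B(t')\le\mathcal B(t)-\omega(t-t')\qquad\text{for all }t'\le t .
\]
For $0\le h\le(1-\delta)\ell$, the function $\mathcal B(t)-\omega t$ reaches $h$. Let $t(h)$ be the first time it does so. Then $h+\omega t(h)$ is a good level in $[0,\ell]$. The map $h\mapsto h+\omega t(h)$ does not decrease distances. Hence the closed set of good levels has measure at least $(1-\delta)\ell$ in $[0,\ell]$.

Consequently, some level in $[(1-2\delta)\ell,\ell]$ is good for both choices of $\mathcal B$. Rounding the two corresponding times, we find $i<n<j$ such that
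\[
|b_j-b_i|\le C,\qquad(1-2\delta)\ell-C\le b_i-b_n\le\ell+C,\qquad\sum_{k=i}^je^{b_k-b_i}\le C .
\]
There are at most $n^2$ pairs $(i,j)$. Fix the most probable one, and use the Markov property at step $i$ together with (\ref{harn}). We obtain a constant $S$, a point $\zeta\in\Sigma$ depending on $\ell$, and a set $\mathcal W$ of pairs of words $(u,w)$. All the words $u$ have the same length, and so do all the words $w$. Each word $uw$ satisfies the hypothesis of Lemma~\ref{distor} at $\zeta$ with the constant $S$, and
\begin{equation}\label{pairs}
|g_{uw}'(\zeta)|\ge S^{-1},\qquad S^{-1}e^{-\ell}\le|g_u'(\zeta)|\le Se^{-(1-2\delta)\ell},\qquad\sum_{\mathcal W}P_\zeta(uw)\ge e^{-(s+\delta)\ell}.
\end{equation}

\medskip
\emph{Step 2. Approximate inverses.} Along a subsequence of values of $\ell$, the points $\zeta$ converge. Choose a holonomy map $h$ with a contracting fixed point $z_*\in\Sigma$ close to their limit. Choose a compact interval $J$ centered at $z_*$ such that $|h'|<1$ on $J$ and the doubled interval $2J$ lies within $c_2/S$ of $\zeta$ for all large $\ell$. Fix a gap $G\subset J$.

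By Lemma~\ref{distor}, the maps $g_{uw}$, for all these $\ell$, are bounded in each $C^j(2J)$. Their derivatives are at least $1/(2S)$ in absolute value. So, for each small $\eta>0$, there is a finite set of such maps $\phi$, independent of $\ell$, with the following property. For each $(u,w)$ and a suitable $\phi$ from this set, the holonomy map
\[
\psi_{u,w}=\phi^{-1}\circ g_{uw}
\]
is defined near $J$ and is $\eta$-close to the identity in $C^1(J)$. The $C^j(J)$ norms of these maps are bounded independently of $\eta$ and $\ell$.

The gap $h^k(G)$ has length at least $c|h'(z_*)|^k$ and lies within $C|h'(z_*)|^k$ of $z_*$. Thus Lemma~\ref{rigid} applies at $z_*$ to the gaps $h^k(G)$, $k\ge k_0$, with $k_0$ large, once we fix $\eta<|h^{k_0}(G)|$. By Taylor's formula, for every $j$,
\begin{equation}\label{taylor}
|\psi_{u,w}(t)-t|\le C_j|t-z_*|^j,\qquad t\in J .
\end{equation}

Cover $\Sigma$ by the interiors of finitely many compact intervals $I$, each of which is mapped into $J$ by a holonomy map $\chi$. For large $\ell$, each $g_u(J)$ lies in one of these intervals. At the price of a constant factor in the sum in (\ref{pairs}), we pass to a subset of $\mathcal W$ on which $\phi$, $I$ and $\chi$ are the same for all pairs.

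\medskip
\emph{Step 3. The inverses are exact on the attractor.} By Lemma~\ref{moves}(b), the process performs $h$ near $J\cap\Sigma$, and $h^{-1}$ near $h(J)\cap\Sigma$, with some probability $p_*>0$. Let $k=\lceil\delta'\ell\rceil$, where $\delta'>0$ is so small that $p_*^{2k}\ge e^{-\delta\ell}$ and $\min_J|h'|^k\ge e^{-\delta\ell}$. For the words $u$ that occur in $\mathcal W$, define
\[
F_u=h^k\circ\chi\circ g_u:J\to h^k(J).
\]
By (\ref{pairs}), for large $\ell$ we have on $J$
\[
e^{-1.02\ell}\le|F_u'|\le r:=e^{-(1-3\delta)\ell}\le e^{-0.97\ell}.
\]
Taking $j$ large in (\ref{taylor}), we get $|\psi_{u,w}(t)-t|\le e^{-3\ell}$ on $h^k(J)$.

Let $z$ be a point of the attractor $\Lambda$ of the maps $F_u$. Then $z\in F_{u_1}\circ\dots\circ F_{u_i}(J)$ for some infinite sequence $u_1,u_2,\dots$ and all $i$. The gaps $G_i=F_{u_1}\circ\dots\circ F_{u_i}(G)$ lie in $h^k(J)$. They lie within $s_i=|J|e^{-0.97i\ell}$ of $z$, and $|G_i|\ge|G|e^{-1.02i\ell}$.

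For large $\ell$ we therefore have $|G_2|>e^{-3\ell}$, and $|G_{i+1}|>2Ds_i^2$ for all $i\ge2$, where $D$ bounds $|\psi_{u,w}''|$. Lemma~\ref{rigid}, applied to $G_2,G_3,\dots$, shows that
\begin{equation}\label{exact}
\psi_{u,w}(z)=z,\qquad\psi'_{u,w}(z)=1\qquad\text{for all } z\in\Lambda,\ (u,w)\in\mathcal W .
\end{equation}

\medskip
\emph{Step 4. The cost.} Fix a large $\ell$. By Lemmas~\ref{distor} and \ref{moves} and by (\ref{harn}), the process performs $F_u$ near $\Lambda$ with probability $p_u=cp_*^kP_\zeta(u)$. These events are disjoint, since the words $u$ have the same length.

Starting near $F_u(\Lambda)$, the process can perform in turn $h^{-k}$, $\chi^{-1}$, $g_w$ and $\phi^{-1}$, for any $w$ with $(u,w)\in\mathcal W$. The composition is $\psi_{u,w}\circ F_u^{-1}$. By (\ref{exact}), it agrees with $F_u^{-1}$ to first order on $F_u(\Lambda)$. The events for different $w$ are disjoint. So $F_u^{-1}$ is performed with probability
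\[
p'_u=cp_*^k\sum_{w:(u,w)\in\mathcal W}P_{g_u(\zeta)}(w).
\]
The constants $c$ here do not depend on $\ell$, because $\chi$ and $\phi$ belong to fixed finite sets. By (\ref{harn}) and (\ref{pairs}),
\[
\sum_up_up_u'\ge ce^{-\delta\ell}\sum_{\mathcal W}P_\zeta(uw)\ge e^{-(s+3\delta)\ell}.
\]
Thus the maps $F_u$ form a horseshoe of cost $(s+3\delta)/(1-3\delta)$. Since $\delta$ is arbitrary, $\gamma\le s$. \qed

\medskip
Lemma~\ref{build} gives part (a) of Lemma~\ref{key}. By stationarity, $\PP_\pi(\sup_ta_t\ge\ell)\le\Theta(\ell,A)$ for every $A$. Together with Lemma~\ref{lower}, this gives (b) and completes the proof of Lemma~\ref{key}.

\section{Asymptotics of exit times and transition times}\label{trans}

\subsection{The time spent near an attracting minimal set}

\begin{lemma}\label{stay}
Let $0<s<\gamma$ and $\varkappa>0$. With probability tending to one as $\eps\downarrow0$, uniformly in $x\in\mathcal N$, the process $X^{x,\eps}_t$ stays in the $\varkappa$-neighborhood of $K$ until time $\eps^{-s}$.
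\end{lemma}
\proof Choose $s'\in(s,\gamma)$ and $\delta\in(0,\frac14)$ with $s'(1-4\delta)(1-\delta)>s$. Take $A$ from Lemma~\ref{key}(a) for $s'$, and increase it so that $\alpha c_0A>\gamma+1$. Use the companion process with $q$ so large that $q\delta>\gamma+1$ and $q\delta>A+1$.

Let $\tau$ be the first time when $\rho_t=\eps^\delta$. Let $t_0$ be the last time before $\tau$ at which $\rho_t\le\eps/r_0$, with $t_0=0$ if there is no such time. Let $Z_t$ and $Z'_t$ be the integrals of $d\ln\rho_t+c_0\,dt$ and of $\mu_t\,dt+\varsigma_t\cdot dB_t$, taken over the times before $\tau$ at which $\rho_t\ge\eps/r_0$. By (\ref{contr}), Lemma~\ref{rise} applies to $Z$ with the parameters $\alpha$ and $0$. It applies to $Z'$ with the parameters $q$ and $1/q$. Moreover,
\[
Z_\tau-Z_{t_0}=\ln(\rho_\tau/\rho_{t_0})+c_0(\tau-t_0),\qquad\ln(\rho_\tau/\rho_{t_0})=a_\tau-a_{t_0}+Z'_\tau-Z'_{t_0}.
\]
For $x\in\mathcal N$ we can take $\rho_0\le C\eps$. Then $Z_\tau-Z_{t_0}\ge(1-\delta)\ell-C$, and so
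\begin{equation}\label{first}
\PP(\tau\le2A\ell+1)\le C\ell\eps^{\alpha(1-\delta)}\to0 .
\end{equation}

Now consider an arbitrary initial pair with $\rho_0\le\eps^\delta$, and the event $2A\ell<\tau\le2A\ell+1$. If $t_0\le A\ell$, then $Z_\tau-Z_{t_0}\ge c_0A\ell$, which has probability at most $C\ell\eps^{\gamma+1}$. If $t_0>A\ell$, then $\rho_{t_0}=\eps/r_0$. Outside an event of probability $C\ell\eps^{\gamma+1}$ we then have $Z'_\tau-Z'_{t_0}\le2\delta\ell$, and hence
\begin{equation}\label{late}
a_\tau-a_{t_0}\ge(1-4\delta)\ell,\qquad A\ell\le t_0\le\tau\le2A\ell+1 .
\end{equation}

Switch off the feedback at time $\tau\wedge(2A\ell+1)$, and let $\hat\PP$ be the measure under which $\hat W$ is a Wiener process. Under $\hat\PP$, the process $Y_t$ is the unperturbed process on $K$. By Lemma~\ref{key}(a), the event (\ref{late}) has $\hat\PP$-probability at most $C\ell\eps^{s'(1-4\delta)}$. Since $|U_t|\le C\eps^\delta$, the density $d\PP/d\hat\PP$ has norm at most $2$ in $L^{1/\delta}(\hat\PP)$ for small $\eps$. H\"older's inequality now gives
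\[
\PP(2A\ell<\tau\le2A\ell+1)=o(\eps^s),
\]
uniformly in the initial pair. By the Markov property of the pair, the same bound holds for every later time interval of unit length. Summing over $\eps^{-s}$ intervals and using (\ref{first}), we get $\PP(\tau\le\eps^{-s})\to0$. \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{T1}.} The statements about $\pi$ and $\gamma$ are in Lemmas~\ref{attr} and \ref{key}. The lower bounds on the exit time follow from Lemma~\ref{stay}.

By Lemma~\ref{attr}(a), there is a point $x_0\notin K$ whose orbit accumulates on $K$. Let $V$ be so small that $x_0\notin\overline V$ and that, from each point of $V$, the process reaches $\mathcal N$ by time $C\ell$ with probability at least $\frac12$. Let $O$ be the union of the orbits that meet $M\setminus\overline V$. It is open and invariant. Its closure meets $K$, and so contains $K$.

Let $s>\gamma$. By Lemma~\ref{key}(c) and (\ref{supp}), the process leaves $V$ by time $C\ell$ with probability at least $c\eps^s$, wherever in $V$ it starts. Hence the mean exit time is at most $C\ell\eps^{-s}$. This gives both upper bounds. \qed

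\subsection{Transitions between different minimal sets}

From now until the end of Section~\ref{meta}, the hypotheses of Theorem~\ref{T2} hold.

There are only finitely many minimal sets. Otherwise, a sequence of distinct ones would converge in the Hausdorff metric to a closed invariant set, which contains a minimal set $K$. By Lemma~\ref{attr}(a), the orbit closure of every point near $K$ meets $K$. This is a contradiction, since distinct minimal sets are disjoint.

Let $\mathcal N_k$ be the set $\mathcal N$ associated with $K_k$. Let $O_k$ be the set of points whose orbit closure contains $K_k$. It is invariant, and it is open by Lemma~\ref{attr}(a). The sets $O_k$ cover $M$. Call $j\neq k$ \emph{adjacent} if $O_j\cap O_k\ne\emptyset$. As $M$ is connected, this defines a connected graph on $\{1,\dots,m\}$.

By (\ref{supp}) and Lemma~\ref{attr}(a), $\sum_kp^x_k$ is bounded below on $M$. By L\'evy's zero-one law it equals one. Similarly, (\ref{supp}) and Lemma~\ref{attr}(b) give
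\begin{equation}\label{hit}
\sup_{x\in M}\EE\,\tau^{x,\eps}(\mathcal N_1\cup\dots\cup\mathcal N_m)\le C\ell .
\end{equation}

\begin{lemma}\label{jump}
Let $\delta>0$. There is $A$ such that the following holds for all small $\eps$.

(a) If $j$ and $k$ are adjacent and $x\in\mathcal N_k$, then $\PP(\tau^{x,\eps}(\mathcal N_j)\le A\ell)\ge\eps^{\gamma_k+\delta}$.

(b) If $1\le l<m$ and $x\in M$, then $\EE\,\tau^{x,\eps}(\mathcal N_1\cup\dots\cup\mathcal N_l)\le\eps^{-\gamma_{l+1}-\delta}$.
\end{lemma}
\proof (a) The closure of $O_j$ contains $K_k$. Apply Lemma~\ref{key}(c) with $O=O_j$ and $s=\gamma_k+\delta/2$. From the resulting set $Q$, the process reaches $\mathcal N_j$ by time $C\ell$ with probability at least $c$, by (\ref{supp}) and Lemma~\ref{attr}(b).

(b) Let $j$ and $k$ be adjacent, $x\in\mathcal N_k$, and $S=\eps^{-\gamma_k+\delta}$, where $\delta$ is small. Put $t_0=0$, and let $t_{i+1}$ be the first visit to $\mathcal N_1\cup\dots\cup\mathcal N_m$ after time $t_i+A\ell$. By (\ref{hit}), $\EE t_i\le Ci\ell$.

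Fix a small neighborhood of $K_k$. For $i\le cS/\ell$, Lemma~\ref{stay} shows that, with probability at least $\frac12$, we have $t_i\le S$ and the process stays in this neighborhood until time $t_i$. It is then in $\mathcal N_k$ at time $t_i$. By (a), it goes on to reach $\mathcal N_j$ within time $A\ell$ with conditional probability at least $\eps^{\gamma_k+\delta}$. The resulting events are disjoint for different $i$. Therefore
\[
\PP\big(\tau^{x,\eps}(\mathcal N_j)\le\eps^{-\gamma_k}\big)\ge c\,S\ell^{-1}\eps^{\gamma_k+\delta}\ge\eps^{3\delta}.
\]
From any vertex, a path of length less than $m$ leads to $\{1,\dots,l\}$ through vertices $k>l$. By (\ref{hit}), from any point the process thus reaches $\mathcal N_1\cup\dots\cup\mathcal N_l$ by time $m\eps^{-\gamma_{l+1}}$ with probability at least $\frac12\eps^{3m\delta}$. Since $\delta$ is arbitrary, (b) follows. \qed

\section{Metastable distributions and the invariant measure}\label{meta}

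Since $u^\eps(t,x)=\EE f(X^{x,\eps}_t)$, Theorem~\ref{T2} follows from the two theorems of this section. Define
\[
p^{x,l}_k(\eps)=\PP\big(X^{x,\eps}_{\tau^{x,\eps}(\mathcal N_1\cup\dots\cup\mathcal N_l)}\in\mathcal N_k\big),\qquad k\le l .
\]

\begin{theorem}
At the time scales in parts (a) and (c) of Theorem~\ref{T2}, the distribution of $X^{x,\eps}_{t(\eps)}$ converges weakly to $\sum_kp^x_k\pi_k$ and to $\pi_1$, respectively. At the time scales in part (b), its difference from $\sum_{k\le l}p^{x,l}_k(\eps)\pi_k$ tends weakly to zero, uniformly in $x\in M$.
\end{theorem}
\proof Let $f\in C(M)$ and $\eta>0$. By Lemma~\ref{attr}(c) and continuity on finite time intervals, there are $T$ and $\varkappa$ such that
\[
\Big|\EE f(X^{x,\eps}_T)-\int f\,d\pi_k\Big|\le\eta
\]
when $\dist(x,K_k)\le\varkappa$ and $\eps$ is small. By the Markov property, it is enough to find the probability that the process is within $\varkappa$ of $K_k$ at time $t(\eps)-T$.

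For part (a), fix $\zeta>0$ and then a large time $T_1$. For small $\eps$, the point $X^{x,\eps}_{T_1}$ is within $\zeta$ of $K_k$ with probability at least $p^x_k-\eta$. If $\zeta$ is small enough, Lemmas~\ref{attr}(b) and \ref{stay} show that the process then stays within $\varkappa$ of $K_k$ until time $t(\eps)$, with probability at least $1-\eta$. Since $\sum_kp^x_k=1$, the claim follows.

For part (b), Lemma~\ref{jump}(b) shows that the process reaches $\mathcal N_1\cup\dots\cup\mathcal N_l$ before time $t(\eps)/2$ with probability tending to one. By Lemma~\ref{stay}, it stays until time $t(\eps)$ near the minimal set that it has reached, again with probability tending to one. Both estimates are uniform in $x$.

For part (c), choose $\delta'\le\delta$ with $0<2\delta'<\gamma_1-\gamma_2$. Apply (b) with $l=1$ to the last $\eps^{-\gamma_2-\delta'}$ units of time before $t(\eps)$. \qed

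\begin{theorem}
For sufficiently small neighborhoods $V_k$ of $K_k$, we have $\mu^\eps(V_k)=\eps^{\gamma_1-\gamma_k+o(1)}$.
\end{theorem}
\proof Let the sets $V_k$ be disjoint, and so small that from $V_k$ the process reaches $\mathcal N_k$ by time $C\ell$ with probability at least $\frac12$. Start the process with the distribution $\mu^\eps$. Let $j$ and $k$ be adjacent, and put $S=\eps^{-\gamma_j+\delta}$ for a small $\delta>0$.

Divide $[0,S]$ into blocks of length $A\ell$, with $A$ large. For each block consider the following event: the process is in $V_k$ at the beginning of the block, reaches $\mathcal N_j$ during the block, and then stays in $V_j$ until time $S$. By Lemmas~\ref{jump}(a) and \ref{stay}, this event has probability at least $\frac14\mu^\eps(V_k)\eps^{\gamma_k+\delta}$. The events for different blocks are disjoint. Hence
\[
\mu^\eps(V_j)\ge\eps^{\gamma_k-\gamma_j+3\delta}\mu^\eps(V_k).
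\]
Adjacency is symmetric and the graph is connected. So the numbers $\eps^{\gamma_k}\mu^\eps(V_k)$ agree up to factors $\eps^{o(1)}$. Finally, $\max_k\mu^\eps(V_k)\ge c$ by (\ref{supp}), and this determines their common order. \qed

\section{Brownian motion along the leaves of a foliation}\label{fol}

In this section we prove Theorem~\ref{T3}. Embed $M$ isometrically in a Euclidean space, and let $v_i$ be the projections of the coordinate vectors on the tangent spaces of the leaves. Then $\sum_iv_i^2$ is the leafwise Laplacian, so assumptions (a) and (b) hold with $v_0=0$. We use three known results.

1. An exceptional minimal set of a $C^2$ codimension-one foliation contains a fixed point of a holonomy contraction (Sacksteder \cite{Sa}). It therefore carries no transversely invariant measure. Indeed, such a measure would have full support, but near the fixed point it would be concentrated at that point.

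2. If a minimal set of a codimension-one foliation carries no transversely invariant measure, then it has a unique harmonic measure, and the Lyapunov exponent $\EE_\pi a_1$ is negative (Deroin and Kleptsyn \cite[Theorem B]{DK}).

3. In a chart, a harmonic measure has the form $\varphi(y,z)\,d\mathrm{vol}_z(y)\,\nu(dz)$. Here $\mathrm{vol}_z$ is the Riemannian volume on the disc at height $z$, and $\varphi(\cdot,z)$ is positive and harmonic for $\nu$-almost all $z$ (Garnett \cite{Ga}).

By 1 and 2, every exceptional minimal set $K$ is attracting. We use the notation of Section~\ref{words}. Normalize $\varphi(0,z)=1$. Then $\nu$ is a finite measure with support $\Sigma$, and $c\le\varphi\le C$ for $|y|\le1$ by Harnack's inequality.

The measure $\nu$ has no atoms. Otherwise $\varphi(y,z)\nu(\{z\})$ would define a positive harmonic function on a non-compact leaf that tends to zero at infinity, contrary to the maximum principle.

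Comparing the expressions for $\pi$ in two charts, we see that transitions preserve the class of $\nu$. Let $\mathcal J_w=d(\nu\circ g_w)/d\nu$. If the change of coordinates for a letter $e$ takes $(y,z)$ to $(y',z')$, then $\varphi(y,z)=\varphi(y',z')\mathcal J_e(z)$. Since $\varphi$ is harmonic, for $\nu$-almost every $z$ the sequence $\varphi(y_k,z_k)\mathcal J_{e_1\dots e_k}(z)$ is a martingale. Here $(y_k,z_k)$ is the state after $k$ steps, starting from $(0,z)$.

Let $\mathcal V$ be a finite set of words, none of which begins with another. By optional stopping, for $\nu$-almost every $z$,
\begin{equation}\label{mart}
\sum_{w\in\mathcal V}P_z(w)\mathcal J_w(z)\le C;\qquad\sum_{w\in\mathcal V}P_z(w)\mathcal J_w(z)\ge c\quad\text{if }\sum_{w\in\mathcal V}P_z(w)=1 .
\end{equation}
Words that are not admissible at $z$ contribute zero.

Let $R(z,\ell)$ be the probability that $\sup_kb_k\ge\ell$ for the process starting from $(0,z)$. Let $I(z,\ell)=[z-e^{-\ell},z+e^{-\ell}]$.

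\begin{lemma}\label{mass}
For all $\delta,N>0$ there is $C$ such that, for all large $\ell$ and all $z\in\Sigma$,
\[
R(z,\ell)\le C\nu\big(I(z,(1-\delta)\ell)\big)+e^{-N\ell},\qquad\nu(I(z,\ell))\le CR(z,(1-2\delta)\ell)+e^{-N\ell}.
\]
\end{lemma}
\proof Fix $A>N/c_1$, and put $\omega=\min(c_1,\delta/A)$.

For the first inequality, let $\mathcal V$ consist of the words admissible at $z$, of length $n\le A\ell$, for which $n$ is the first index with $b_n-\omega n\ge(1-\delta)\ell$. By (\ref{tail}),
\[
R(z,\ell)\le\sum_{\mathcal V}P_z(w)+e^{-N\ell}.
\]
For $w\in\mathcal V$ we have $b_k\le b_n-\omega(n-k)$ for $k\le n$. So Lemma~\ref{distor} applies with $S=Ce^{b_n}$, and it gives an interval $I_w\subset I(z,(1-\delta)\ell)$. The image $g_w(I_w)$ contains a neighborhood of fixed size of a point of $\Sigma$. Hence $\nu(g_w(I_w))\ge c$. Integrating the first inequality in (\ref{mart}) and using (\ref{harn}), we get
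\[
C\nu\big(I(z,(1-\delta)\ell)\big)\ge\sum_{\mathcal V}\int_{I_w}P_{z'}(w)\mathcal J_w(z')\,\nu(dz')\ge c\sum_{\mathcal V}P_z(w).
\]

For the second inequality, fix $n$. Let $\mathcal V$ consist of the words admissible at $z$ and stopped at the first $k$ such that $b_k+\omega k\ge(1-\delta)\ell$ or $k=n$. Lemma~\ref{distor} applies to all of them with $S=Ce^{(1-\delta)\ell}$, and its interval contains $I=I(z,\ell)$. In particular, $\sum_{\mathcal V}P_{z'}(w)=1$ for all $z'\in I\cap\Sigma$. By (\ref{mart}) and (\ref{harn}),
\[
\nu(I)\le C\sum_{\mathcal V}P_z(w)\,\nu(g_w(I)).
\]
If $b_k+\omega k$ does not reach $(1-\delta)\ell$ along $w$, then $|g_w(I)|\le4e^{-\omega n}$. Since $\nu$ has no atoms, the contribution of these words tends to zero as $n\to\infty$. Thus
\[
\nu(I)\le C\,\PP\big(\sup_k(b_k+\omega k)\ge(1-\delta)\ell\big).
\]
By (\ref{tail}), the right side is at most $CR(z,(1-2\delta)\ell)+e^{-N\ell}$. \qed

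\medskip
\noindent\emph{Proof of Theorem~\ref{T3}.} By (\ref{gam}), (\ref{harn}) and the bounds on $\varphi$, we have $\int R(z,\ell)\,\nu(dz)=e^{-\gamma\ell+o(\ell)}$. Integrate the inequalities of Lemma~\ref{mass} with $N>\gamma$, and let $\delta\downarrow0$. This gives
\[
(\nu\times\nu)\{(z,z'):|z-z'|\le r\}=r^{\gamma+o(1)},\qquad r\downarrow0 .
\]
In each chart $\pi$ is comparable with $dy\times\nu$, so $D(\pi)=d-1+\gamma$. For $s<\gamma$ the integral $\iint|z-z'|^{-s}\,d\nu\,d\nu$ is finite. Hence the Hausdorff dimension of $\Sigma$ is at least $\gamma$. \qed

\medskip
\noindent REMARK. Hierarchies with any number of distinct exponents occur. Let the fundamental group of a closed surface of genus two act on the circle through a Schottky group with two generators. The suspension is a foliated three-manifold with a single minimal set, which is exceptional. By Theorem~\ref{T3}, its exponent is positive and does not exceed the dimension of the limit set, which can be arbitrarily small. So we can choose $m$ such manifolds with distinct exponents. Form their connected sum along balls that avoid the minimal sets, and make $L$ elliptic on the necks. Theorem~\ref{T2} applies to the resulting operator, and none of its $m$ minimal sets is a closed hypersurface.

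\end{document}
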